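\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,mathrsfs,mathtools}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\fppf}{\mathrm{fppf}}
\DeclareMathOperator{\Sel}{Sel}
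\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\CTP}{CTP}

\begin{document}

\title{Every Selmer group comes from an isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A descent by an isogeny over a number field $F$ produces a finite Galois module, a local condition at each place, and two subgroups of the resulting Selmer groups, namely the images of the rational points for the isogeny and for its dual. We prove that these data satisfy no relations: every choice of them arises from an isogeny of abelian varieties over $F$ with geometric endomorphism ring $\Z$. It follows that the Cassels--Tate pairing of Morgan and Smith, for local conditions imposed place by place, is always induced by the classical pairing of an abelian variety. We also realize the flat local conditions of any finite flat commutative group scheme over $\OO_F$ by a single isogeny, simultaneously over all finite extensions of $F$. In particular, for each $n$ there is an isogeny over $\QQ$ whose Selmer group over every number field $L$ is $\Hom(\Cl(L), \Z/n\Z)$.
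\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\varphi\colon A \to B$ be an isogeny of abelian varieties over a number field $F$, and let $\varphi^\vee$ be its dual. Descent by this pair of isogenies is summarized by the exact sequences
\begin{equation}
\label{eq:descent}
\begin{gathered}
0 \to B(F)/\varphi A(F) \to \Sel^{\varphi} A \to \Sha(A)[\varphi] \to 0,\\
0 \to A^\vee(F)/\varphi^\vee B^\vee(F) \to \Sel^{\varphi^\vee} B^\vee \to \Sha(B^\vee)[\varphi^\vee] \to 0.
\end{gathered}
\end{equation}
The middle terms depend only on the Galois module $A[\varphi]$ and on the images of the local Kummer maps $B(F_v) \to H^1(F_v, A[\varphi])$.

For this reason, much of the theory of Selmer groups is now carried out for an arbitrary finite Galois module with arbitrary local conditions. This setting includes class groups and the finite layers of the Selmer groups of Bloch and Kato \cite{BK}. Morgan and Smith \cite{MS} showed that the Cassels--Tate pairing also belongs to it. They attach a pairing to each short exact sequence of modules with local conditions, and they recover the classical pairing from the kernels of isogenies.

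One is then led to ask which modules with local conditions come from isogenies, and whether the geometry forces anything on the subgroups of rational points in \eqref{eq:descent}. We answer both questions here. Every module with local conditions comes from an isogeny, and nothing is forced.

\subsection{Descent data}

Given a finite $G_F$-module $M$, a set of \emph{local conditions} for $M$ will be a collection $\W = (\W_v)_v$ of subgroups $\W_v \subseteq H^1(F_v, M)$, one for each place of $F$, with $\W_v = H^1_{\ur}(F_v, M)$ for all but finitely many $v$. The pairs $(M, \W)$ are the objects of the category $\mathrm{SMod}_F$ of \cite{MS} whose local conditions subgroup is a product. We write $\Sel M = \Sel(M, \W)$ for the finite group of classes in $H^1(F, M)$ that lie in $\W_v$ at every place. The dual of $(M, \W)$ is $(M^\vee, \W^\perp)$, where $M^\vee = \Hom(M, \overline{F}^{\times})$ and the orthogonal complements are taken under local Tate duality.

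\begin{defn}
A \emph{descent datum} over $F$ is a tuple $(M, \W, \Gamma, \Delta)$, where $(M, \W)$ is as above and
\[\Gamma \subseteq \Sel(M, \W), \qquad \Delta \subseteq \Sel(M^\vee, \W^\perp)\]
are subgroups. An isogeny $\varphi \colon A \to B$ over $F$, together with an identification $A[\varphi] = M$, \emph{realizes} this datum if
\begin{itemize}
\item the image of $B(F_v)$ in $H^1(F_v, M)$ is $\W_v$ for every place $v$,
\item the image of $B(F)$ in $H^1(F, M)$ is $\Gamma$, and
\item the image of $A^\vee(F)$ in $H^1(F, M^\vee)$ is $\Delta$.
\end{itemize}
If only the first condition is required, we say that $\varphi$ realizes $(M, \W)$.
\end{defn}

\begin{thm}
\label{thm:main}
Every descent datum $(M, \W, \Gamma, \Delta)$ over a number field $F$ is realized by an isogeny $\varphi\colon A \to B$ over $F$, where $A$ is isogenous to a Jacobian and $\End A_{\overline{F}} = \Z$. For this isogeny, we have
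\[\Sha(A)[\varphi] \cong \Sel(M, \W)/\Gamma \quad\text{and}\quad \Sha(B^\vee)[\varphi^\vee] \cong \Sel(M^\vee, \W^\perp)/\Delta.\]
\end{thm}

The local conditions are matched at all places. This includes the archimedean places, the places dividing $\#M$, and the places of bad reduction of $A$, which we do not get to choose. No finiteness assumption on Shafarevich--Tate groups is made. We realize $(M, \W)$ in Section \ref{sec:curves} and finish the proof in Section \ref{sec:points}.

As we explain in Section \ref{sec:examples}, it follows that the pairing of Morgan and Smith attached to a short exact sequence of such pairs $(M, \W)$ is induced by a classical Cassels--Tate pairing. It also follows that each $\ell$-primary Bloch--Kato Shafarevich--Tate group is identified, through Galois cohomology, with a group $\Sha(A)[\varphi]$.

\subsection{Class groups and finite flat group schemes}

Some local conditions make sense over every finite extension of $F$. The main examples come from finite flat group schemes over the ring of integers. If such a group scheme embeds in an abelian scheme over $\OO_F$, then its flat cohomology describes the Selmer groups of an isogeny over all extensions. By a theorem of Raynaud \cite[Th\'eor\`eme 3.1.1]{BBM}, an embedding exists Zariski locally. It need not exist globally, as there are no nonzero abelian schemes over $\Z$ \cite{Fontaine}. Our second result shows that this makes no difference to Selmer groups.

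\begin{thm}
\label{thm:flat}
Let $\GG$ be a finite flat commutative group scheme over $\OO_F$ with generic fibre $M$. There is an isogeny $\varphi \colon A \to B$ over $F$ with kernel $M$ such that, for every finite extension $L/F$ and every place $w$ of $L$, the image of $B(L_w)$ in $H^1(L_w, M)$ is $H^1_{\fppf}(\OO_w, \GG)$ if $w$ is finite and is zero if $w$ is archimedean.
\end{thm}

We prove this in Section \ref{sec:flat}. For $\GG = \Z/n\Z$, the Selmer group consists of the characters of $G_L$ that are unramified at the finite places and trivial at the infinite ones. Class field theory then gives the following.

\begin{cor}
\label{cor:class}
For each positive integer $n$, there is an isogeny $\varphi \colon A \to B$ over $\QQ$ with kernel $\Z/n\Z$ such that
\[\Sel^{\varphi}(A/L) = \Hom(\Cl(L), \Z/n\Z)\]
for every number field $L$.
\end{cor}

\subsection{Earlier work and the method of proof}

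The comparison of Selmer groups with flat cohomology goes back to Mazur \cite{Mazur} and was developed by \v{C}esnavi\v{c}ius \cite{CesFlat}. Schaefer \cite{Schaefer} and \v{C}esnavi\v{c}ius \cite{CesClass} compared Selmer groups with class groups. These works start from a given abelian variety, and their comparisons involve error terms, or hypotheses, at its bad places. Theorem \ref{thm:flat} constructs an abelian variety for which there is no error over any extension.

Large Shafarevich--Tate groups have been constructed from isogenies since the work of Cassels \cite{Cassels}. Shnidman and Weiss \cite{SW} found absolutely simple abelian varieties over $\QQ$ with $\Sha[p] \neq 0$ for each prime $p$, and Flynn and Shnidman \cite{FS} made this group arbitrarily large using covers of superelliptic Jacobians. As in \cite{FS} and in Fisher's appendix to it, we exclude rational points by a second descent, and we never compute a rank. Unlike these authors, we must treat an arbitrary kernel and determine every local image exactly.

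Our curves are quotients of complete intersections, as in the construction of Godeaux and Serre \cite[\S 20]{SerreTop}. Arithmetic versions of this construction appear in work of Raynaud \cite{Raynaud}, Pappas \cite[Appendix]{Pappas}, and Rungtanapirom \cite{Rung}. The main new step is Proposition \ref{prop:local}. It shows that one such family, with a projective space as its base, takes any prescribed local image near a suitable reducible member. Weak approximation then handles finitely many places. The remaining places are handled by the familiar device of moving along a line that avoids a locus of codimension two.

For Theorem \ref{thm:flat}, we combine Raynaud's construction with the sums and intersections of local conditions considered in \cite[Section 6.3]{MS}.

\subsection{What is not proved}

The dimension of $A$ depends on the datum and is large, so our results say nothing about abelian varieties of a fixed dimension. In particular, we do not decide whether infinitely many primes occur as orders of elements in Shafarevich--Tate groups of elliptic curves over $\QQ$, a question recalled in \cite{BC}. The abelian variety of Theorem \ref{thm:flat}, unlike that of Theorem \ref{thm:main}, is not simple.

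\section{Notation}
\label{sec:notation}

Throughout, $F$ is a number field with algebraic closure $\overline{F}$ and absolute Galois group $G_F$. For a finite place $v$, we write $\OO_v$ for the ring of integers of $F_v$ and $k_v$ for its residue field. We identify finite $G_F$-modules with finite commutative group schemes over $F$. A homomorphism of modules and the maps it induces on cohomology are denoted by the same letter.

Following \cite[Section 4.1]{MS}, we call a map $\iota \colon (M, \W) \to (M', \W')$ \emph{strictly monic} if it is injective and $\iota^{-1}(\W'_v) = \W_v$ for all $v$. We call $\pi \colon (M', \W') \to (M, \W)$ \emph{strictly epic} if it is surjective and $\pi(\W'_v) = \W_v$ for all $v$. These equalities are automatic at a finite place where both modules are unramified and both local conditions are $H^1_{\ur}$. Indeed, for unramified $M$, the group $H^1_{\ur}(F_v, M)$ is the kernel of restriction to $\Hom(I_v, M)$, and it is isomorphic to the group of Frobenius coinvariants of $M$.

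\begin{notat}[Kummer images]
Given an isogeny $\varphi\colon A \to B$ with kernel $M$ and an extension $K$ of its field of definition, we take
\[\kappa_\varphi(K) = \im\big(B(K) \to H^1(K, M)\big) = \ker\big(H^1(K, M) \to H^1(K, A)\big).\]
The kernel of $\varphi^\vee$ is identified with $M^\vee$ by the Weil pairing. If $K$ is a local field, then $\kappa_{\varphi^\vee}(K) = \kappa_\varphi(K)^\perp$ by \cite[Proposition B.1]{CesGrowth}. So if $\varphi$ realizes $(M, \W, \Gamma, \Delta)$, then $\varphi^\vee$ realizes $(M^\vee, \W^\perp, \Delta, \Gamma)$.

Suppose $\psi \colon A \to B$ has kernel $M'$. An injection $\iota \colon M \to M'$ determines an isogeny $\varphi \colon A \to A/\iota(M)$ with kernel $M$, and the two descriptions of $\kappa$ give
\begin{equation}
\label{eq:sub}
\kappa_\varphi(K) = \iota^{-1}\big(\kappa_\psi(K)\big), \qquad \kappa_{\varphi^\vee}(K) = \iota^\vee\big(\kappa_{\psi^\vee}(K)\big).
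\end{equation}
A surjection $\pi \colon M' \to M$ determines an isogeny $\varphi \colon A/\ker \pi \to B$ with kernel $M$, and we similarly have
\begin{equation}
\label{eq:quot}
\kappa_\varphi(K) = \pi\big(\kappa_\psi(K)\big), \qquad \kappa_{\varphi^\vee}(K) = (\pi^\vee)^{-1}\big(\kappa_{\psi^\vee}(K)\big).
\end{equation}
\end{notat}

\begin{notat}[The Godeaux--Serre space]
\label{notat:GS}
Let $G$ be a finite flat commutative group scheme of order $e \ge 2$ over a field or a Dedekind domain. It acts on its coordinate ring $\OO(G)$ by translation. Take $V = \OO(G)^{\oplus (e+2)}$, take $P$ to be the projective space of lines in $V$, and define $k \ge 6$ so that $P$ has relative dimension $k+1$.

Let $U \subseteq P$ be the open subscheme on which the $e+2$ components generate $\OO(G)$ as a module. In each fibre, its complement is the locus of $e \times (e+2)$ matrices of rank less than $e$. This has codimension $3$, and hence dimension $k-2$.

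The action of $G$ on $U$ is free. Indeed, a point $g$ of $G$ that fixes a point of $U$ acts on $\OO(G)$ by a scalar. This scalar is $1$ since $g$ fixes the constants, so $g$ is the identity. The quotient $Z = P/G$ is projective over the base, and $U$ is a $G$-torsor over the open subscheme $Z^\circ = U/G$. Since $U$ is smooth and is faithfully flat over $Z^\circ$, the scheme $Z^\circ$ is smooth \cite[17.7.7]{EGA}.
\end{notat}

\section{Curves with prescribed local images}
\label{sec:curves}

The goal of this section is the following result.

\begin{thm}
\label{thm:jac}
Given a finite $G_F$-module $M$ with local conditions $\W$, there is a smooth projective geometrically connected curve over $F$ whose Jacobian $J$ satisfies $\End J_{\overline{F}} = \Z$, and an isogeny $\varphi \colon A \to J$ that realizes $(M, \W)$.
\end{thm}

We may assume that $M \ne 0$, since the identity map of any such Jacobian realizes the zero module.

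We first recall how local images are read off from a curve. Let $K$ be an extension of $F$, and let $Y \to C$ be an $M$-torsor, with $Y$ and $C$ smooth projective geometrically connected curves over $K$. The Tate module of the Jacobian $J$ of $C$ is the abelianized geometric fundamental group of $C$ \cite[\S 9]{Milne}. So the torsor gives an equivariant surjection from this Tate module to $M$, and hence an isogeny $\varphi \colon A \to J$ over $K$ with kernel $M$. This construction commutes with extension of $K$. For a closed point $x$ of $C$, we write $[Y_x] \in H^1(K(x), M)$ for the class of the fibre at $x$.

\begin{lem}
\label{lem:points}
Suppose that $Y(K)$ is nonempty. Then $\kappa_\varphi(K)$ contains the class $\cores_{K(x)/K}[Y_x]$ for every closed point $x$ of $C$. It is generated by the classes of this form with $\deg x$ at most the genus $g$ of $C$.
\end{lem}

\begin{proof}
Let $x_0 \in C(K)$ be the image of a point of $Y(K)$. The pullback of $\varphi$ along $x \mapsto [x - x_0]$ is geometrically isomorphic to $Y$, and both torsors are trivial at $x_0$, so they are isomorphic over $K$. Thus $[Y_x]$ is the Kummer class of a point of $J(K(x))$. The Kummer map takes traces to corestrictions, which gives the first claim. By Riemann--Roch, each element of $J(K)$ has the form $[D - g x_0]$ with $D$ effective and defined over $K$, which gives the second.
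\end{proof}

\subsection{The family of curves}

Apply Notation \ref{notat:GS} to the group scheme $M$ over $F$, so that $e = \#M$. Choose $r \ge 1$ so that every $\W_v$ can be generated by $r-1$ elements. This is possible since $\#\W_v \le e$ for almost all $v$. Take
\[d = 2er,\]
and take $H$ to be the space of $M$-invariant forms of degree $d$ on $V$. After replacing $r$ by a multiple, we may assume that $H$ has no base points on $P$ and defines a closed immersion of $Z$.

Our parameter space is the projective space $\Pi$ of lines in $H^k$. For $f = (f_1, \dots, f_k)$ in $\Pi$, we take $Y_f \subseteq P$ to be the scheme $f_1 = \dots = f_k = 0$. We call $f$ \emph{good} if $Y_f$ is a geometrically integral curve contained in $U$, and \emph{bad} otherwise. The family is proper, and it is flat where its fibres are curves, so the good points form an open set \cite[12.2.4]{EGA}.

Let $\Pi^{\sm}$ be the open set on which $Y_f$ is a smooth curve contained in $U$. Its points are good, since complete intersection curves are connected. For $f$ in $\Pi^{\sm}$, we take $C_f = Y_f/M$, and we write
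\[\varphi_f \colon A_f \to J_f\]
for the isogeny attached to the torsor $Y_f \to C_f$. The genus $g$ of $C_f$ does not depend on $f$, and it is positive since $M \ne 0$. We fix a prime $\ell$.

\begin{prop}
\label{prop:family}
The bad locus has codimension at least $2$ in $\Pi$. The set $\Pi^{\sm}$ is nonempty, and the image of $\pi_1(\Pi^{\sm})$ acting on the $\ell$-adic Tate module of $J_f$ contains an open subgroup of $\mathrm{Sp}_{2g}(\Z_\ell)$.
\end{prop}

\begin{proof}
We work over $\overline{F}$. Take $f_1, \dots, f_{k-1}$ to be general elements of $H$, and let $\widetilde{X}$ be their zero scheme. It lies in $U$, since $P \setminus U$ has dimension $k-2$. By Bertini's theorem, $X = \widetilde{X}/M$ is a smooth projective surface. So $\widetilde{X}$ is a smooth complete intersection surface, and it is connected with $H^1(\widetilde{X}, \QQ_\ell) = 0$.

Since $H$ embeds $X$ and the characteristic is zero, $H$ contains a Lefschetz pencil on $X$ \cite{Katz}. Its smooth members give points of $\Pi^{\sm}$. We have $H^1(X, \QQ_\ell) = 0$, so the vanishing cycles span the first cohomology of a smooth member. The statement about monodromy then follows from \cite[Th\'eor\`eme 5.10]{Deligne}.

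We claim that $f = (f_1, \dots, f_k)$ is good for every member $f_k$ of this pencil. The curve cut out by $f_k$ on $X$ has at most one singular point, which is a node. So $Y_f$ is reduced and has at most $e$ singular points, all of them nodes. If $Y_f = Y_1 + Y_2$ with $Y_1, Y_2$ effective and nonzero, it follows that $Y_1 \cdot Y_2 \le e$. On the other hand, let $h$ be the hyperplane class on $\widetilde{X}$, and take $\delta = h^2$ and $a = h \cdot Y_1$. Then $1 \le a \le d\delta - 1$, and the Hodge index theorem gives
\[Y_1 \cdot Y_2 \,=\, da - Y_1^2 \,\ge\, \frac{a(d\delta - a)}{\delta} \,\ge\, d - 1 \,>\, e.\]
This contradiction proves the claim.

Now suppose that the cone over the bad locus in $H^k$ has an irreducible component $D$ of codimension $1$. This cone is stable under the connected group $\mathrm{GL}_k$, so $D$ is also stable. If the projection $D \to H^{k-1}$ forgetting $f_k$ were not dominant, then $D$ would be stable under arbitrary changes of the last coordinate. By symmetry, the same would hold for each coordinate, giving $D = H^k$. So the projection is dominant. For general $f_1, \dots, f_{k-1}$, its fibre is then a cone of codimension $1$ in $H$. Such a cone contains a member of every pencil, contradicting the claim.
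\end{proof}

\subsection{The local images at a given place}

\begin{prop}
\label{prop:local}
For every place $v$ of $F$, there is a nonempty open subset $\Omega_v$ of $\Pi^{\sm}(F_v)$ such that $\kappa_{\varphi_f}(F_v) = \W_v$ for all $f$ in $\Omega_v$.
\end{prop}

\begin{proof}
Write $K = F_v$, and choose generators $c_1, \dots, c_r$ for $\W_v$ with $c_1 = 0$.

Given a finite extension $K'/K$ and a cocycle $c \colon G_{K'} \to M$, we write $P^c$ and $Y_f^c$ for the twists by $c$. Their $K'$-points are the $\overline{K}$-points $y$ of $P$ and $Y_f$ that satisfy $\sigma y = c(\sigma) y$ for all $\sigma$ in $G_{K'}$. We take
\[\mathscr{S}_f(K') = \big\{[c] \in H^1(K', M) \,:\, Y_f^c(K') \ne \emptyset \big\}.\]
If $Y_f \subseteq U$, this is the set of classes of the $G_{K'}$-stable $M$-orbits in $Y_f(\overline{K})$, regarded as $M$-torsors.

We start by constructing a reducible member of the family. By Hilbert's Theorem 90, each twist of $V$ is a vector space, so the rational points of each $P^c$ are Zariski dense. We may thus choose distinct $G_K$-stable $M$-orbits $O_1, \dots, O_r$ in $U(\overline{K})$ with classes $c_1, \dots, c_r$. Let $O$ be their union, and choose $y_j \in O_j$ for each $j$.

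Consider the $\overline{K}$-vector space $\mathscr{Q}$ of families $(q_y)_{y \in O}$ of quadratic forms on $V_{\overline{K}}$ satisfying
\[q_y(y) = 0 \quad\text{and}\quad q_{my} = q_y \circ m^{-1} \quad\text{for all } y \in O,\ m \in M.\]
Such a family amounts to a free choice, for each $j$, of a quadratic form $q_{y_j}$ vanishing at $y_j$. The group $G_K$ acts semilinearly on $\mathscr{Q}$, and the fixed families are those with $q_{\sigma y} = \sigma q_y$. By Galois descent, they are Zariski dense. Given fixed families $q_1, \dots, q_k$, the products
\[f^0_i = \prod_{y \in O} q_{i, y} \qquad (1 \le i \le k)\]
are $M$-invariant forms of degree $2er = d$ defined over $K$. We claim that a general choice has the following properties.
\begin{enumerate}
\item The scheme $Y_{f^0}$ lies in $U$.
\item For each $z$ in $Y_{f^0}(\overline{K}) \setminus O$, there is an $i$ such that $q_{i, y}(z) = 0$ for exactly one $y \in O$.
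\item The differentials of $f^0_1, \dots, f^0_k$ are independent at each point of $O$.
\end{enumerate}

By density, it suffices to check these for a general element of $\mathscr{Q}^k$. We will use the identity $q_{m y_j}(z) = q_{y_j}(m^{-1}z)$, together with the fact that any three distinct points impose independent conditions on quadrics.

For $z \notin O$ and $y \in O$, the equation $q_y(z) = 0$ is a nontrivial linear condition on $\mathscr{Q}$. So the condition $z \in Y_{f^0}$ has codimension $k$ in $\mathscr{Q}^k$. Since $P \setminus U$ has dimension $k-2$, this gives (1).

Next take $z \in U \setminus O$ and distinct $y, y' \in O$. The conditions $q_y(z) = 0$ and $q_{y'}(z) = 0$ are independent. This is clear if $y$ and $y'$ lie in different orbits. If $y = my_j$ and $y' = m'y_j$, it holds because $y_j$, $m^{-1}z$ and $m'^{-1}z$ are distinct. So the condition that two factors of $f_i^0$ vanish at $z$ for every $i$ has codimension $2k$ in $\mathscr{Q}^k$. Since $2k > k+1 = \dim U$, this gives (2).

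Finally, take $y \in O$. For a general choice, $q_{i, y'}(y)$ is nonzero for all $y' \ne y$, and the differentials of $q_{1, y}, \dots, q_{k, y}$ at $y$ are independent. This gives (3).

With such an $f^0$ fixed, we show that
\begin{equation}
\label{eq:classes}
\mathscr{S}_{f^0}(K') \subseteq \big\{\res_{K'/K} c_1, \,\dots,\, \res_{K'/K} c_r\big\}
\end{equation}
for every finite extension $K'/K$. Let $O'$ be a $G_{K'}$-stable orbit in $Y_{f^0}(\overline{K})$ other than the $O_j$. Choose $i$ as in (2) for one point of $O'$. By $M$-equivariance, every $z \in O'$ then determines a unique $y(z) \in O$ with $q_{i, y(z)}(z) = 0$. The map $z \mapsto y(z)$ commutes with both $M$ and $G_{K'}$. It is therefore an isomorphism of torsors over $K'$ from $O'$ to some $O_j$, which proves \eqref{eq:classes}.

We now perturb $f^0$. There are finitely many extensions $K'/K$ of degree at most $g$. For each of them, $H^1(K', M)$ is finite and each $P^c(K')$ is compact. So the condition $Y_f^c(K') = \emptyset$ is open in $f$, and we have
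\[\mathscr{S}_f(K') \subseteq \mathscr{S}_{f^0}(K') \quad\text{whenever } [K' : K] \le g\]
for all $f$ in a neighbourhood of $f^0$ in $\Pi(K)$. By (3) and the implicit function theorem, we may shrink this neighbourhood so that $\mathscr{S}_f(K)$ contains $c_1, \dots, c_r$ throughout it. Take $\Omega_v$ to be its intersection with the dense open set $\Pi^{\sm}(K)$.

For $f$ in $\Omega_v$, the curve $Y_f$ has a $K$-point since $c_1 = 0$. By Lemma \ref{lem:points}, the group $\kappa_{\varphi_f}(K)$ contains each $c_j$ and is generated by classes of the form
\[\cores_{K'/K} \res_{K'/K} c_j = [K' : K]\, c_j.\]
It therefore equals $\W_v$.
\end{proof}

\subsection{The local images at the remaining places}

Choose a finite set $S$ of places, containing the archimedean places and those dividing $e$, such that $M$ is unramified outside $S$. Then $M$, $V$, $P$ and $U$ extend over the ring $\OO_{F, S}$ of $S$-integers. A basis of $H$ consisting of forms defined over $\OO_{F,S}$ extends $\Pi$ and the family $Y_f$ over this ring. The definition of a good point still makes sense, and the bad points form a closed subset $\mathscr{B}$ of this model of $\Pi$. For $v \notin S$, each point of $\Pi(F_v)$ has a reduction in $\Pi(k_v)$.

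\begin{prop}
\label{prop:unram}
For all but finitely many $v$, we have
\[\kappa_{\varphi_f}(F_v) = H^1_{\ur}(F_v, M)\]
for every $f$ in $\Pi^{\sm}(F_v)$ whose reduction is good.
\end{prop}

The reduction of $Y_f$ is allowed to be singular here, so $J_f$ may have bad reduction at $v$.

\begin{proof}
Let $K'/F_v$ be finite, and suppose $y \in Y_f(\overline{F}_v)$ satisfies $\sigma y = c(\sigma) y$ for all $\sigma$ in $G_{K'}$. If $\sigma$ lies in the inertia group, then $c(\sigma)$ fixes the reduction of $y$. This reduction lies in $U$, so $c(\sigma) = 0$. Thus the class of each fibre of $Y_f \to C_f$ is unramified. By the double coset formula, so is its corestriction to $F_v$.

Conversely, take an unramified cocycle $c$ of $G_{F_v}$. The twist $Y_f^c$ extends to a subscheme of $\mathbb{P}^{k+1}_{\OO_v}$ cut out by $k$ equations. Its special fibre is a geometrically integral curve of degree $d^k$. By the Weil bounds, this curve has a smooth $k_v$-point once $\#k_v$ exceeds a constant depending only on $d$ and $k$. Such a point lifts to $Y_f^c(F_v)$ by Hensel's lemma. In particular $Y_f(F_v)$ is nonempty, and Lemma \ref{lem:points} gives the result.
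\end{proof}

We will use the following form of Hilbert's irreducibility theorem. Suppose that $X$ is a dense open subset of a projective space over $F$, and that $\pi_1(X) \to \mathrm{GL}_n(\Z_\ell)$ is a continuous homomorphism. Call $x \in X(F)$ \emph{full} if the resulting representation of $G_F$ has the same image as $\pi_1(X)$. The points that are not full lie in a thin set \cite[\S 10.6]{SerreMW}. So the full points are dense in $\prod_{v \in \Sigma} X(F_v)$ for every finite set of places $\Sigma$ \cite{Ekedahl}.

\begin{proof}[Proof of Theorem \ref{thm:jac}]
Enlarge $S$ so that, for every $v \notin S$, Proposition \ref{prop:unram} applies, $\W_v$ is the unramified subgroup, and $\Pi(k_v)$ contains a good point. For the last of these, it suffices to reduce one point of $\Pi^{\sm}(F)$.

Choose a full point $f'$ of $\Pi^{\sm}(F)$ that lies in $\Omega_v$ for all $v \in S$. Its reduction is bad at only a finite set $S_1$ of places outside $S$. By Proposition \ref{prop:family}, the lines through $f'$ that meet $\mathscr{B}_F$ sweep out a proper closed subset of $\Pi$. By weak approximation, we may choose $f'' \ne f'$ in $\Pi(F)$ outside this subset, with good reduction at every place in $S_1$.

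Let $\mathscr{L}$ be the line through $f'$ and $f''$. It is disjoint from $\mathscr{B}_F$, so its closure over $\OO_{F,S}$ meets $\mathscr{B}$ only above a finite set $S_2$ of places. At each $v \in S_2$, at least one of $f'$ and $f''$ has good reduction.

Now choose an $F$-point $f$ of $\mathscr{L} \cap \Pi^{\sm}$ that is full for this curve, that is close to $f'$ at each $v \in S$, and that is close to a point with good reduction at each $v \in S_2$. Then $f$ lies in $\Omega_v$ for $v \in S$, and its reduction is good at every place outside $S$. By Propositions \ref{prop:local} and \ref{prop:unram}, the isogeny $\varphi_f$ realizes $(M, \W)$.

Since $\mathscr{L}$ passes through $f'$, the groups $\pi_1(\mathscr{L} \cap \Pi^{\sm})$ and $\pi_1(\Pi^{\sm})$ have the same image. By Proposition \ref{prop:family}, the image of $G_F$ on the $\ell$-adic Tate module of $J_f$ thus contains an open subgroup of $\mathrm{Sp}_{2g}(\Z_\ell)$. A geometric endomorphism of $J_f$ commutes with a finite index subgroup of this image, and so is a scalar.
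\end{proof}

\section{The images of the rational points}
\label{sec:points}

We have no direct control over the Mordell--Weil groups of the varieties constructed above. Instead, we exhibit $M$ as a subquotient of a larger module and apply Theorem \ref{thm:jac} to that. A second descent will bound the image of the rational points from above, and torsion points will bound it from below.

Call a descent datum \emph{realizable} if it satisfies the conclusion of Theorem \ref{thm:main}. Passing to the dual isogeny and applying \eqref{eq:sub} or \eqref{eq:quot} do not change the isogeny class, so these operations preserve the conditions on $A$ in that theorem.

\subsection{Excluding rational points}

\begin{prop}
\label{prop:kill}
For any $(M, \W)$, there is a strictly epic map $\pi \colon (M', \W') \to (M, \W)$ such that
\begin{enumerate}
\item $\pi(\Sel M') = 0$, and
\item the map $\pi^\vee \colon H^1(F, M^\vee) \to H^1(F, M'^\vee)$ is injective.
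\end{enumerate}
\end{prop}

By \cite[Theorem 1.3]{MS}, the first property says that the Cassels--Tate pairing attached to $\pi$ has trivial left kernel.

\begin{proof}
Let $n$ be the exponent of $M$. Choose a finite Galois extension $K/F$ that contains $\sqrt{-1}$ and splits $M^\vee$. Choose a surjection $\Lambda_0 \to M^\vee$ from a free $\Z[\Gal(K/F)]$-module of finite rank, and call its kernel $\Lambda_1$. The tori $T_0$ and $T_1$ with these character groups fit in an exact sequence
\[0 \to M \to T_0 \xrightarrow{\ \lambda\ } T_1 \to 0.\]
Take $w$ to be the number of roots of unity in $K$, and take $m = nw$. Let $N$ be the kernel of $x \mapsto \lambda(x^m)$ on $T_0$, and let $\rho \colon N \to M$ be the $m$-th power map. For any extension $L$ of $F$, Hilbert's Theorem 90 gives $H^1(L, T_0) = 0$. So the map $\rho \colon H^1(L, N) \to H^1(L, M)$ is the projection
\[T_1(L)/\lambda(T_0(L))^m \to T_1(L)/\lambda(T_0(L)).\]
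In particular, it is surjective. We need two more properties of $\rho$.

First, $\rho$ kills each class in $H^1(F, N)$ that vanishes at almost all places. Such a class is represented by some $t \in T_1(F)$ that is an $m$-th power in almost every $T_1(F_v)$. The torus $T_1$ splits over $K$, and $\sqrt{-1} \in K$, so the Grunwald--Wang theorem \cite[\S IX.1]{NSW} gives $t = s^m$ for some $s \in T_1(K)$. For $\sigma \in \Gal(K/F)$, the element $\sigma(s)/s$ of $T_1(K)$ is torsion, and is thus killed by $w$. So $s^w$ lies in $T_1(F)$, and $t = (s^w)^n$ has trivial image in $H^1(F, M)$.

Second, $\rho^\vee$ is injective on $H^1(F, M^\vee)$. Indeed, we have $N^\vee = \Lambda_0/m\Lambda_1$, and the cokernel of $\rho^\vee \colon M^\vee \to N^\vee$ is $\Lambda_0/m\Lambda_0$. Since $\Lambda_0$ is free, each invariant element of this cokernel lifts to an invariant element of $\Lambda_0$, and hence of $N^\vee$. So the connecting map to $H^1(F, M^\vee)$ is zero.

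Now choose a finite set $S$, containing the archimedean places, outside which $N$ is unramified and $\W_v$ is the unramified subgroup. Define local conditions $\mathscr{V}$ for $N$ by taking $\rho^{-1}(\W_v)$ at $v \in S$ and $H^1_{\ur}(F_v, N)$ elsewhere. Then $\rho(\mathscr{V}_v) = \W_v$ for all $v$.

Each element of the finite group $\Sel(N, \mathscr{V})$ that is not killed by $\rho$ is nonzero at infinitely many places. We may thus choose disjoint finite sets of places $\Sigma_a$ and $\Sigma_b$ so that each such element is nonzero at some place of $\Sigma_a$ and at some place of $\Sigma_b$. Define $\mathscr{V}_a$ by replacing $\mathscr{V}_v$ with $0$ for $v \in \Sigma_a$, and define $\mathscr{V}_b$ similarly. Then $\rho$ kills both $\Sel(N, \mathscr{V}_a)$ and $\Sel(N, \mathscr{V}_b)$. We take
\[(M', \W') = (N \oplus N,\, \mathscr{V}_a \oplus \mathscr{V}_b) \quad\text{and}\quad \pi(x, y) = \rho(x) + \rho(y).\]
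This map is strictly epic because $\Sigma_a$ and $\Sigma_b$ are disjoint, and it satisfies (1) and (2).
\end{proof}

\begin{cor}
\label{cor:zero}
Every descent datum of the form $(M, \W, 0, 0)$ is realizable.
\end{cor}

\begin{proof}
Choose $\pi \colon M' \to M$ as in Proposition \ref{prop:kill}. Apply the proposition again to the dual of $M'$, giving a strictly epic map $M'' \to M'^\vee$ that kills $\Sel M''$.

By Theorem \ref{thm:jac}, some isogeny realizes $M''$ with its local conditions. By \eqref{eq:quot}, it induces a realization of $(M'^\vee, \W'^\perp, 0, \Gamma')$ for some subgroup $\Gamma'$ of $\Sel M'$. The dual isogeny realizes $(M', \W', \Gamma', 0)$. Applying \eqref{eq:quot} to $\pi$ now realizes $(M, \W)$ with global images $\pi(\Gamma')$ and $(\pi^\vee)^{-1}(0)$. Both are zero by the choice of $\pi$.
\end{proof}

\subsection{Supplying rational points}

\begin{prop}
\label{prop:supply}
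Given a descent datum $(M, \W, \Gamma, \Delta)$, there is a strictly monic map $\iota \colon (M, \W) \to (M', \W')$ such that
\begin{enumerate}
\item the kernel of $\iota \colon H^1(F, M) \to H^1(F, M')$ is $\Gamma$, and
\item the group $\iota^\vee(\Sel M'^\vee)$ contains $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be the exponent of $M$, and choose cocycles $a_1, \dots, a_s$ whose classes generate $\Gamma$. Take $M' = M \oplus (\Z/n\Z)^s$, with the action
\[\sigma(x;\, t_1, \dots, t_s) = \Big(\sigma x + \sum_i t_i\, a_i(\sigma);\ t_1, \dots, t_s\Big),\]
and take $\iota$ to be the inclusion. Over any extension $L$ of $F$, the kernel of $\iota$ on $H^1(L, M)$ is generated by the restrictions of the $a_i$. This gives (1).

The dual exact sequence is
\[0 \to \mu_n^s \to M'^\vee \xrightarrow{\ \iota^\vee\ } M^\vee \to 0.\]
Up to sign, its connecting map takes $b \in H^1(F, M^\vee)$ to the tuple of Brauer classes $a_i \cup b$. For $b \in \Delta$, these classes vanish at each place, since $a_i$ lies in $\W_v$ and $b$ lies in $\W_v^\perp$. They therefore vanish globally, and we may choose a lift $\widetilde{b} \in H^1(F, M'^\vee)$ of each $b \in \Delta$.

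Choose a finite set $S$ containing the archimedean places and those dividing $n$, outside which $M'$ and all the $\widetilde{b}$ are unramified and $\W_v$ is the unramified subgroup. Take $\W'_v = \iota(\W_v)$ for $v \in S$, and take $\W'_v = H^1_{\ur}(F_v, M')$ elsewhere. The kernel of $\iota$ on $H^1(F_v, M)$ lies in $\W_v$, so $\iota$ is strictly monic. For $v \in S$, we have
\[\W_v'^\perp = (\iota^\vee)^{-1}(\W_v^\perp).\]
So each $\widetilde{b}$ lies in $\Sel M'^\vee$, giving (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $(M, \W, \Gamma, \Delta)$, take $\iota$ as in Proposition \ref{prop:supply}, and choose a subgroup $\Delta'$ of $\Sel M'^\vee$ with $\iota^\vee(\Delta') = \Delta$. By \eqref{eq:sub}, we have the implication
\begin{equation}
\label{eq:reduce}
(M', \W', 0, \Delta') \text{ is realizable} \quad\Longrightarrow\quad (M, \W, \Gamma, \Delta) \text{ is realizable}.
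\end{equation}
If $\Delta = 0$, we may take $\Delta' = 0$. So Corollary \ref{cor:zero} shows that every datum with $\Delta = 0$ is realizable. By duality, so is every datum with $\Gamma = 0$. A second application of \eqref{eq:reduce} gives the general case. The description of the Shafarevich--Tate groups follows from \eqref{eq:descent}.
\end{proof}

\section{Finite flat group schemes}
\label{sec:flat}

In this section we prove Theorem \ref{thm:flat}. Fix a nonzero finite flat commutative group scheme $\GG$ over $\OO_F$ with generic fibre $M$.

Call an isogeny $\varphi \colon A \to B$ with kernel $M$ \emph{flat at} a finite place $v$ if the inclusion $M \to A$ extends to a closed immersion of $\GG_{\OO_v}$ into an abelian scheme $\mathcal{A}$ over $\OO_v$. This holds at every place of good reduction for $A$ that does not divide $\#M$. If $\varphi$ is flat at $v$ and $K/F_v$ is finite, then
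\begin{equation}
\label{eq:flat}
\kappa_\varphi(K) = H^1_{\fppf}(\OO_K, \GG).
\end{equation}
This standard fact follows from the cohomology sequence of $\mathcal{A} \to \mathcal{A}/\GG$, since $(\mathcal{A}/\GG)(\OO_K) = B(K)$ and since $H^1(\OO_K, \mathcal{A})$ vanishes by Lang's theorem; see \cite{CesFlat}.

\subsection{Flatness at finitely many places}

The first part of the next proof is Raynaud's argument \cite[Th\'eor\`eme 3.1.1]{BBM}, carried out over a semilocal ring with the help of Poonen's Bertini theorem.

\begin{prop}
\label{prop:semilocal}
Given a finite set $\Sigma$ of finite places, there is an isogeny $\varphi$ over $F$ with kernel $M$ that is flat at each place in $\Sigma$ and satisfies $\kappa_\varphi(F_v) = 0$ for all archimedean $v$.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is nonempty. Let $R$ be the semilocalization of $\OO_F$ at $\Sigma$. Apply Notation \ref{notat:GS} over $R$ to the Cartier dual $G$ of $\GG$, and fix a projective embedding of $Z$.

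We cut $Z$ by $k$ hypersurfaces in turn. At each step and in each closed fibre, we ask that the new hypersurface meet the current section of $Z^\circ$ transversally and contain no component of the current section of $Z \setminus Z^\circ$. By \cite[Theorem 1.2]{Poonen}, such hypersurfaces exist in every large degree over each of the finitely many residue fields. We choose a common degree and lift to $R$ by the Chinese remainder theorem.

The fibres of $Z \setminus Z^\circ$ have dimension $k-2$. So the closed fibres of the resulting projective scheme $C$ are smooth curves in $Z^\circ$. By properness and the Jacobian criterion, $C$ is a smooth relative curve contained in $Z^\circ$. Its preimage $Y \subseteq P$ is a $G$-torsor over $C$ and a flat family of complete intersection curves. We thus have
\[H^0(Y_{R'}, \OO) = R'\]
for every $R$-algebra $R'$. In particular, the fibres of $C$ are geometrically connected.

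Pushing out the torsor $Y$ along characters of $G$ defines a homomorphism $\GG \to \Pic_{C/R}$. If a character $\chi \in \GG(R')$ lies in its kernel, then after a faithfully flat extension of $R'$ there is a unit on $Y_{R'}$ on which $G$ acts through $\chi$. This unit is constant, so $\chi$ is trivial. The homomorphism is thus a proper monomorphism, and hence a closed immersion. Its image is torsion, so it lies in the abelian scheme $\mathcal{J} = \Pic^0_{C/R}$.

To treat the archimedean places, choose an imaginary quadratic field $E$ that is unramified at the primes below $\Sigma$. Then $R_1 = R \otimes_{\Z} \OO_E$ is finite \'etale over $R$. The trace map
\[\Res_{R_1/R} \GG_{R_1} \to \GG_R\]
is \'etale locally the addition map $\GG \times \GG \to \GG$, so it is faithfully flat with finite flat kernel. The quotient of $\Res_{R_1/R} \mathcal{J}_{R_1}$ by this kernel is an abelian scheme over $R$ containing $\GG_R$. Take $A$ to be its generic fibre and $\varphi$ to be the quotient map $A \to A/M$.

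This isogeny is flat at $\Sigma$. At a real place $v$, \eqref{eq:quot} shows that $\kappa_\varphi(F_v)$ lies in the image of $H^1(\mathbb{R}, \Res_{\mathbb{C}/\mathbb{R}} M)$, which is zero by Shapiro's lemma. There is nothing to check at complex places.
\end{proof}

\subsection{Removing the bad places}

\begin{defn}
Take isogenies $\varphi_1 \colon A_1 \to B_1$ and $\varphi_2 \colon A_2 \to B_2$, each with kernel $M$. Their product has kernel $M \oplus M$. We write $\varphi_1 \wedge \varphi_2$ for the isogeny obtained from this product by applying \eqref{eq:sub} to the diagonal $M \to M \oplus M$. We write $\varphi_1 \vee \varphi_2$ for the isogeny obtained by applying \eqref{eq:quot} to the addition map $M \oplus M \to M$.
\end{defn}

Both isogenies have kernel $M$. For every extension $K$ of $F$, they satisfy
\[\kappa_{\varphi_1 \wedge \varphi_2}(K) = \kappa_{\varphi_1}(K) \cap \kappa_{\varphi_2}(K), \qquad \kappa_{\varphi_1 \vee \varphi_2}(K) = \kappa_{\varphi_1}(K) + \kappa_{\varphi_2}(K).\]

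\begin{proof}[Proof of Theorem \ref{thm:flat}]
We apply Proposition \ref{prop:semilocal} three times. Choose any $\varphi_1$ as in that proposition, and let $\Sigma_1$ be the finite set of finite places at which it is not flat. Choose $\varphi_2$ flat at $\Sigma_1$, and define $\Sigma_2$ similarly. Choose $\varphi_3$ flat at $\Sigma_1 \cup \Sigma_2$. At each finite place, at least two of these three isogenies are then flat. Take
\[\varphi = (\varphi_1 \wedge \varphi_2) \vee (\varphi_1 \wedge \varphi_3) \vee (\varphi_2 \wedge \varphi_3).\]

Given a place $w$ of a finite extension $L/F$, write $\kappa_i = \kappa_{\varphi_i}(L_w)$. We have
\[\kappa_\varphi(L_w) = (\kappa_1 \cap \kappa_2) + (\kappa_1 \cap \kappa_3) + (\kappa_2 \cap \kappa_3).\]
If two of the $\kappa_i$ are equal, the right side is their common value. For finite $w$, two of them equal $H^1_{\fppf}(\OO_w, \GG)$ by \eqref{eq:flat}. For archimedean $w$, all three are zero.
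\end{proof}

\section{Examples}
\label{sec:examples}

We finish with three applications.

\subsection{The Cassels--Tate pairing for finite modules}

Take a short exact sequence
\[E = \big[\,0 \to (M_1, \W_1) \xrightarrow{\ \iota\ } (M, \W) \xrightarrow{\ \pi\ } (M_2, \W_2) \to 0\,\big]\]
with $\iota$ strictly monic and $\pi$ strictly epic. Morgan and Smith attach to it a pairing
\[\CTP_E \colon \Sel M_2 \times \Sel M_1^\vee \to \QQ/\Z.\]
By Theorem \ref{thm:jac}, the middle term is realized by an isogeny $A' \to J$. Take $A = A'/\iota(M_1)$, and factor this isogeny as
\[A' \xrightarrow{\ \lambda\ } A \xrightarrow{\ \varphi\ } J.\]
By \eqref{eq:sub} and \eqref{eq:quot}, the isogenies $\lambda$ and $\varphi$ realize the outer terms. So $E$ is the sequence attached to this pair of isogenies in \cite[Section 6.1]{MS}. As is noted there, $\CTP_E$ is then the pullback of the classical Cassels--Tate pairing on
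\[\Sha(A)[\varphi] \times \Sha(A^\vee)[\lambda^\vee].\]
The sequences of isogeny kernels treated there as an example thus account for every sequence over a number field whose local conditions are products.

\subsection{Bloch--Kato Shafarevich--Tate groups}

Let $T$ be a free $\Z_\ell$-module of finite rank with a continuous action of $G_F$ that is unramified almost everywhere, and take $V = T \otimes \QQ_\ell$. For each $v$, choose a subspace of $H^1(F_v, V)$, equal to the unramified subspace for almost all $v$. The images of these subspaces define a cofinitely generated Selmer group $\Sel(V/T)$. Its quotient by its maximal divisible subgroup is the finite Shafarevich--Tate group $\Sha(T)$ of \cite{BK, Flach}.

Give $M = \ell^{-j}T/T$ the local conditions pulled back from $V/T$. Then $\Sel M$ surjects onto $\Sel(V/T)[\ell^j]$, and hence onto $\Sha(T)$ if $j$ is large. Apply Theorem \ref{thm:main}, with $\Gamma$ the kernel of the latter surjection. We obtain a geometrically simple abelian variety $A$ containing $M$ for which the maps
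\[\Sha(T) \longleftarrow \Sel M \longrightarrow \Sha(A)[\varphi]\]
are surjective and have the same kernel. That is, a Selmer class is trivial in $\Sha(T)$ if and only if the $A$-torsor it defines has a rational point.

\subsection{Class groups in families}

Take $\varphi \colon A \to B$ as in Corollary \ref{cor:class}, and suppose first that $n$ is odd. For a quadratic field $\QQ(\sqrt{D})$, the group $\Sel^\varphi(A/\QQ(\sqrt{D}))$ is the direct sum of $\Sel^\varphi(A/\QQ) = 0$ and the Selmer group of the quadratic twist $\varphi^D$. So
\[\Sel^{\varphi^D}(A^D/\QQ) \cong \Hom\big(\Cl(\QQ(\sqrt{D})),\, \Z/n\Z\big)\]
for every nonsquare $D$. The Cohen--Lenstra prediction for $\Cl/n\Cl$ is therefore exactly a prediction about the Selmer groups in one quadratic twist family.

Suppose instead that $n$ is a prime $p$, and let $L_0 \subseteq L_1 \subseteq \cdots$ be the layers of a $\Z_p$-extension of a number field. Its Iwasawa $\mu$-invariant vanishes if and only if the $p$-ranks of the groups $\Cl(L_j)$ are bounded. By Corollary \ref{cor:class}, this happens if and only if the groups $\Sel^\varphi(A/L_j)$ have bounded order. Inequalities between the Iwasawa invariants of Selmer groups and class groups were given in \cite{CesClass}.

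\end{document}
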